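\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Exp}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\Ws}{\mathrm{W}}
\newcommand{\Ps}{\mathcal{P}_2}
\newcommand{\Cost}{\mathcal{C}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\newcommand{\eps}{\epsilon}

\newtheorem{defi}{Definition}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{theo}[defi]{Theorem}
\newtheorem{cor}[defi]{Corollary}
\theoremstyle{definition}
\newtheorem{rk}[defi]{Remark}

\title[Multivariate rank-based diffusions]{Multivariate rank-based diffusions: chaos at equilibrium and uniformly in time}
\author{Claude}
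\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study $n$ Brownian particles in $\R^d$ whose drifts are allotted by optimal assignment, which in dimension one means by rank. We prove that the stationary distribution of the centred system is chaotic, with a limit that solves the moment measure equation, and that propagation of chaos holds uniformly in time. The distribution of the drifts need not be regular. The error in Wasserstein distance has the optimal order $n^{-1/d}$, up to logarithms, for every $d \geq 2$. When the drifts fill a convex body, the limit solves the toric K\"ahler--Einstein equation. In that case we also obtain chaos in total variation for a growing number of particles and, for $d \leq 3$, Gaussian fluctuations.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Multivariate rank-based diffusions}
Let $d \geq 1$, $n \geq 2$, and let $y_1, \ldots, y_n$ be points of the closed unit ball $\B$ of $\R^d$ such that $y_1 + \cdots + y_n = 0$. For $x \in (\R^d)^n$, set
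\begin{equation*}
  H^0_n(x) := \max_{\sigma \in \mathfrak{S}_n} \sum_{i=1}^n x_i \cdot y_{\sigma(i)}.
\end{equation*}
If $\sigma$ attains the maximum, then $y_{\sigma(i)}$ is the Monge--Kantorovich rank of $x_i$ in the sense of~\cite{cghh}. For almost every $x$, it equals $\nabla_i H^0_n(x)$. We consider the particle system
\begin{equation}\label{eq:SDE}
  \forall i \in \{1, \ldots, n\}, \qquad \dd X_i(t) = -\nabla_i H_n(X(t)) \dd t + \sqrt{2} \dd W_i(t),
\end{equation}
where the $W_i$ are independent Brownian motions in $\R^d$ and, in the main case, $H_n = H^0_n$. Other noise intensities and larger drifts are covered by a change of units. When $d=1$ and $y_1 \leq \cdots \leq y_n$, the $k$-th particle from the left has drift $-y_k$, so that~\eqref{eq:SDE} is the rank-based system of~\cite{pp, jm, reygner}.

More generally, we allow $H_n$ to be any convex and symmetric function such that
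\begin{equation*}
  \delta_n := \frac{1}{n} \sup_x |H_n(x) - H^0_n(x)| < +\infty.
\end{equation*}
This includes the permanental energies $\frac{1}{k}\log \sum_{\sigma} \exp(k \sum_i x_i \cdot y_{\sigma(i)})$ of Berman~\cite{berman}, for which $\delta_n \leq (\log n)/k$. The subgradients of $H_n$ lie in the convex set whose support function is $H^0_n$. Hence $|\nabla_i H_n| \leq 1$ and $\sum_i \nabla_i H_n = 0$, and~\eqref{eq:SDE} has a unique strong solution~\cite{veretennikov}.

When $\nu_n := \frac{1}{n}\sum_k \delta_{y_k}$ approaches a probability measure $\nu$, the mean-field limit is
\begin{equation}\label{eq:NLSDE}
  \left\{\begin{aligned}
    & \dd X(t) = -\nabla\varphi_t(X(t)) \dd t + \sqrt{2} \dd W(t),\\
    & \text{$\varphi_t$ is convex and $\nabla\varphi_t(X(t))$ has law $\nu$, for all $t>0$.}
  \end{aligned}\right.
\end{equation}
For $\nu$ uniform on a convex body, Berman and \"Onnheim~\cite{bo} proved propagation of chaos towards the corresponding Fokker--Planck equation, at fixed times and without a rate. They were motivated by the stationary equation, which is the toric K\"ahler--Einstein equation. Since $\exp(-H_n)$ is translation invariant and not integrable, their equilibrium result concerns the energy $\gamma H_n + (1-\gamma)\sum_i V(x_i)$, with $V$ confining and $\gamma<1$. The K\"ahler--Einstein metric then appears in a second limit $\gamma \to 1$.

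For $d=1$, Reygner~\cite{reygner} treated the system without confinement. He showed that the stationary distribution of the centred particles is chaotic, so that the limits in $n$ and $t$ commute. His proof is an exact computation which uses the order of the real line. We prove this result in every dimension, with a sharp exponent, and extend it to a bound that is uniform in time.

\subsection{Projected particle system and equilibrium of the nonlinear process}
The centre of mass of~\eqref{eq:SDE} is a Brownian motion. As in~\cite{jm, reygner}, we remove it: the \emph{projected particle system} $Z(t)$ is the orthogonal projection of $X(t)$ onto
\begin{equation*}
  M_n := \{z \in (\R^d)^n : z_1 + \cdots + z_n = 0\}.
\end{equation*}
It is the Langevin diffusion on $M_n$ with potential $H_n$. We work under the following assumption, which holds for some $\kappa$ whenever $\nu$ is centred and not supported in a hyperplane.
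\begin{enumerate}[label=(E), ref=E]
  \item\label{ass:E} $\nu$ is a centred probability measure on $\B$, and $\kappa>0$ is such that $\int |y \cdot \theta| \nu(\dd y) \geq \kappa|\theta|$ for all $\theta \in \R^d$.
\end{enumerate}
Our error bounds are expressed through
\begin{equation*}
  \eps_n := n^{-\alpha} + \rho(\nu_n,\nu) + \delta_n, \qquad \alpha := \frac{2}{\max\{d,2\}},
\end{equation*}
where $\rho(\nu,\nu')$ is the supremum of $|\int h \dd\nu - \int h \dd\nu'|$ over the convex $1$-Lipschitz functions $h : \R^d \to \R$. In particular, $\eps_n \to 0$ as soon as $\nu_n \to \nu$ weakly and $\delta_n \to 0$. The next two propositions are proved in Section~\ref{s:nl}.

\begin{prop}\label{prop:gibbs}
  Under Assumption~\eqref{ass:E}, if $\eps_n \leq \kappa/3$, the projected particle system has a unique stationary distribution $P^n_{\infty}$. Its density on $M_n$ is proportional to $\exp(-H_n)$. If $Z$ has law $P^n_{\infty}$, then $\Exp[\exp(c|Z_1|)] \leq 2$ for some $c = c(d,\kappa)>0$.
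\end{prop}

\begin{prop}\label{prop:nl}
  Let $\nu$ be a probability measure on $\B$. For every initial law $\mu_0$ with a finite second moment, \eqref{eq:NLSDE} has a solution, which is unique in law. Its time marginals $S_t\mu_0$ define a semigroup, and $\Ws_2(S_t\mu_0, S_t\mu_0') \leq \Ws_2(\mu_0,\mu_0')$.
\end{prop}

If $\nu$ is centred, then $S_t$ preserves the mean. The equilibrium is provided by a theorem of Cordero-Erausquin and Klartag~\cite{cek}, which extends results of Wang and Zhu~\cite{wz} and of Berman and Berndtsson~\cite{bb}.

\begin{prop}[\cite{cek}]\label{prop:cek}
  Under Assumption~\eqref{ass:E}, there is a unique convex function $\varphi : \R^d \to \R$ such that $P_{\infty} := \exp(-\varphi(x))\dd x$ is a centred probability measure whose image by $\nabla\varphi$ is $\nu$.
\end{prop}

One says that $\nu$ is the \emph{moment measure} of $\varphi$. In~\cite{cek}, $\varphi$ is essentially continuous and may take the value $+\infty$; here $|\nabla\varphi| \leq 1$, which forces it to be finite and $1$-Lipschitz. The Langevin diffusion with potential $\varphi$, started from $P_{\infty}$, solves~\eqref{eq:NLSDE}. Thus $S_tP_{\infty} = P_{\infty}$.

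\subsection{Main results and outline}
We write $\mu_x := \frac{1}{n}\sum_i \delta_{x_i}$ for the empirical measure of a configuration $x$. We denote by $\Ps$ the set of probability measures on $\R^d$ with a finite second moment, and measure their tails by
\begin{equation*}
  e_L(\mu) := \int \left([|x|-L]^+\right)^2 \mu(\dd x).
\end{equation*}

\begin{theo}\label{theo:main}
  Under Assumption~\eqref{ass:E}, there exist $p = p(d)$ and $C = C(d,\kappa)$ such that, for every centred $\mu_0 \in \Ps$ and whenever $\eps_n \leq \kappa/3$:
  \begin{enumerate}[label=(\roman*), ref=\roman*]
    \item\label{it:1} for all $L \geq 1$ and $t \geq CL^2$,
    \begin{equation*}
      \Ws_2^2(S_t\mu_0, P_{\infty}) \leq C\left(\mathrm{e}^{-L} + e_L(\mu_0)\right);
    \end{equation*}
    \item\label{it:2} if $Z$ has law $P^n_{\infty}$, then
    \begin{equation*}
      \Exp\left[\Ws_2^2(\mu_Z, P_{\infty})\right] \leq C \eta_n, \qquad \eta_n := \eps_n \log^p(1/\eps_n);
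    \end{equation*}
    \item\label{it:3} for every initial condition $Z(0)$ in $M_n$ and all $L \geq \log(1/\eps_n)$,
    \begin{equation*}
      \sup_{t \geq 0} \Exp\left[\Ws_2^2(\mu_{Z(t)}, S_t\mu_0)\right] \leq C\left(\Exp\left[\Ws_2^2(\mu_{Z(0)},\mu_0)\right] + L^p\eps_n + e_L(\mu_0)\right).
    \end{equation*}
  \end{enumerate}
\end{theo}

Point~\eqref{it:1} is proved in Section~\ref{s:nl}. Points~\eqref{it:2} and~\eqref{it:3} are proved in Section~\ref{s:cv}, from a matching estimate established in Section~\ref{s:match}.

Taking $L = \log(1/\eps_n)$ in~\eqref{it:3} shows that propagation of chaos is uniform in time for every centred $\mu_0 \in \Ps$, as soon as $\eps_n \to 0$. If $\mu_0$ has an exponential moment, a larger multiple of $\log(1/\eps_n)$ bounds the last two terms by a constant times $\eta_n$.

\begin{rk}[Size of the error]\label{rk:rate}
  Suppose that $H_n = H^0_n$. Since the constants only depend on $d$ and $\kappa$, one may take $\nu = \nu_n$, and then $\eps_n = n^{-\alpha}$. If instead $\nu$ is fixed and has a bounded density, Lemma~\ref{lem:quant} provides points $y_k$ for which $\eps_n = O(n^{-\alpha}\log n)$. On the other hand, $P_{\infty}$ has a bounded density, so that $n$ balls of radius $cn^{-1/d}$ carry at most half of its mass. Hence $\Ws_2^2(\mu_z,P_{\infty}) \geq c^2 n^{-2/d}/2$ for every configuration $z$, and the exponent in Theorem~\ref{theo:main} is optimal for all $d \geq 2$. We do not claim that the logarithms are needed.
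\end{rk}

Let $P^{k,n}_{\infty}$ be the law of the first $k$ particles under $P^n_{\infty}$, and let $\mathcal{V}$ be the interior of the convex hull of the support of $\nu$. The following corollary, proved in Appendix~\ref{s:app}, contains the convergence statements of~\cite{reygner} as the case $d=1$.

\begin{cor}\label{cor:main}
  Under Assumption~\eqref{ass:E}, if $\eps_n \to 0$, then for every $k \geq 1$:
  \begin{enumerate}[label=(\roman*), ref=\roman*]
    \item $P^{k,n}_{\infty}$ converges to $P_{\infty}^{\otimes k}$ in total variation and in Wasserstein distances of all orders;
    \item its Laplace transform converges to that of $P_{\infty}^{\otimes k}$ at every point of $\mathcal{V}^k$.
  \end{enumerate}
\end{cor}

These results are summarised in Figure~\ref{fig:summary}. They apply to the permanental processes of~\cite{berman,bo}, where the $y_j$ are the points of $k^{-1}\mathbb{Z}^d$ in a centred convex body. Shifting these points so that they sum to zero does not change $H_n$ on $M_n$, and one has $\eps_n = O(n^{-1/d}\log n)$. The toric K\"ahler--Einstein measure is thus obtained from these processes in a single limit, at the critical value $\gamma=1$.

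\begin{figure}[ht]
  \begin{equation*}
    \begin{array}{ccc}
      \mu_{Z(t)} & \xrightarrow{\ n \to +\infty, \text{ uniformly in $t$: \eqref{it:3}}\ } & S_t\mu_0\\[2mm]
      {\scriptstyle t \to +\infty}\ \Big\downarrow & & \Big\downarrow\ {\scriptstyle t \to +\infty:\ \eqref{it:1}}\\[2mm]
      \mu_Z, \ Z \sim P^n_{\infty} & \xrightarrow{\ \qquad\quad n \to +\infty:\ \eqref{it:2} \quad\qquad\ } & P_{\infty}
    \end{array}
  \end{equation*}
  \caption{The three points of Theorem~\ref{theo:main}.}
  \label{fig:summary}
\end{figure}

When $\nu$ is uniform on a convex body, the sharp exponent gives access to finer properties of the equilibrium. In this case $\varphi$ is smooth~\cite{bb}, and $\det D^2\varphi$ is proportional to $\exp(-\varphi)$. For a smooth function $u : \R^d \to \R$, we set
\begin{equation*}
  v_u := (\nabla u) \circ \nabla\varphi, \qquad \mathcal{L}u := \dv v_u - v_u \cdot \nabla\varphi, \qquad f_u := \mathcal{L}u + u \circ \nabla\varphi.
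\end{equation*}

\begin{theo}\label{theo:clt}
  Let $\nu$ be uniform on a centred convex body $\mathcal{K} \subset \B$. Assume that $H_n = H^0_n$ and $\eps_n \leq \kappa/3$, and let $Z$ have law $P^n_{\infty}$. Then:
  \begin{enumerate}[label=(\roman*), ref=\roman*]
    \item\label{it:tv} for all $k \leq n$, $\|P^{k,n}_{\infty} - P_{\infty}^{\otimes k}\|_{\mathrm{TV}}^2 \leq Ck\eta_n$;
    \item\label{it:weak} for every smooth $u$, $|\Exp[f_u(Z_1)] - \int f_u \dd P_{\infty}| \leq C_u\eta_n$;
    \item\label{it:clt} if $\sqrt{n}\eta_n \to 0$ and $\nabla f_u$ is bounded, then $\sqrt{n}\int f_u \dd(\mu_Z - P_{\infty})$ converges in law to the centred Gaussian distribution with variance $\int f_u \, \mathcal{L}u \,\dd P_{\infty}$.
  \end{enumerate}
\end{theo}

The proof is in Section~\ref{s:clt}. With the points $y_k$ of Lemma~\ref{lem:quant}, the condition $\sqrt{n}\eta_n \to 0$ holds for $d \leq 3$; we leave the fluctuations open for $d \geq 4$. The gradient of $f_u$ is bounded if $u$ has compact support in the interior of $\mathcal{K}$.

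\begin{rk}
  If $\mathcal{K}$ is a dilate of the polytope of a smooth toric Fano manifold, $\mathcal{L}$ is the Laplacian of the K\"ahler--Einstein metric on torus-invariant functions. By the Fredholm alternative, the $f_u$ are then all the smooth invariant functions orthogonal to the coordinates of $\nabla\varphi$, and they have bounded gradients. On an eigenfunction with eigenvalue $-\lambda<-1$, the limiting variance is $\lambda/(\lambda-1)$ times that of an independent sample.
\end{rk}

The usual proofs of uniform propagation of chaos require some strict convexity or a weak interaction~\cite{malrieu, cgm, llf}. Here $H^0_n$ is piecewise linear, the drift is discontinuous, and the interaction is the only source of confinement. Large deviations for centred Gibbs measures, studied in~\cite{reygner:ldp}, offer a natural route to qualitative chaoticity, but give no rate in $n$ and say nothing of the dynamics. By Proposition~\ref{prop:gibbs}, the recent proof of the Kannan--Lov\'asz--Simonovits conjecture (see~\cite{bkl}) gives $P^n_{\infty}$ a spectral gap that is uniform in $n$. This does not identify the limit, and we shall not use it.

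We argue as follows. Under a synchronous coupling, the error made on each particle is controlled by a Fenchel gap. On short time intervals, Brownian motion averages out the singularities of $\varphi_t$, so that the sum of these gaps reduces to the cost of matching independent points. The semigroup $S_t$ does not amplify errors, hence the resulting bound grows only polynomially in time. Finally, $S_t$ relaxes in a polylogarithmic time. Running the stationary system for that long shows that it was close to $P_{\infty}$ from the start.

\subsection{Notations}
We write $[s]^+ := \max\{s,0\}$. The Legendre transform of $f$ is $f^*$, the centred Gaussian density with covariance $sI$ is $\gamma_s$, and $\av{g}{Q}$ is the Lebesgue average of $g$ over $Q$. The Wasserstein distance of order $q$ is $\Ws_q$. Unless otherwise stated, the constants $C, c>0$ depend only on $d$ and $\kappa$, and the exponent $p$ only on $d$. They may change from line to line.

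\section{The nonlinear process and the two equilibria}\label{s:nl}

We gather facts on optimal transport in Subsection~\ref{ss:prelim}, prove Propositions~\ref{prop:gibbs} and~\ref{prop:nl} in Subsection~\ref{ss:props}, and prove point~\eqref{it:1} of Theorem~\ref{theo:main} in Subsection~\ref{ss:relax}.

\subsection{Preliminary estimates}\label{ss:prelim}
For $\mu \in \Ps$ and a probability measure $\nu$ on $\B$, let $T(\mu,\nu)$ be the supremum of $\Exp[X \cdot Y]$ over all couplings of $\mu$ and $\nu$. By Birkhoff's theorem, $H^0_n(x) = nT(\mu_x,\nu_n)$. We use the following facts, for which we refer to~\cite{villani}.
\begin{enumerate}[label=(T\arabic*), ref=T\arabic*]
  \item\label{T1} For every convex $1$-Lipschitz function $f$, $T(\mu,\nu) \leq \int f \dd\mu + \int f^* \dd\nu$. Equality holds for some such $f$, which we call a \emph{potential}. If $\mu$ has a density, $f$ is a potential if and only if $\nabla f$ maps $\mu$ to $\nu$, and then $\nabla f$ is unique $\mu$-almost everywhere.
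  \item\label{T2} $T(\cdot,\nu)$ is $1$-Lipschitz for $\Ws_1$, hence for $\Ws_2$.
\end{enumerate}
They imply that, for all $M>0$,
\begin{equation}\label{eq:Tnu}
  |T(\mu,\nu) - T(\mu,\nu')| \leq M\rho(\nu,\nu') + 2\int [|x|-M]^+ \mu(\dd x).
\end{equation}
Indeed, by~\eqref{T2} we may project $\mu$ onto $M\B$, at the price of the last term. We then apply~\eqref{T1} with the two measures exchanged, so that potentials are $M$-Lipschitz.

For a convex Lipschitz function $f$, a measure $\mu \in \Ps$ with a density and $\mu' \in \Ps$, we define the Bregman transport cost
\begin{equation*}
  \Cost_f(\mu',\mu) := \inf_{X \sim \mu', \, U \sim \mu} \Exp\left[f(X) - f(U) - \nabla f(U) \cdot (X-U)\right].
\end{equation*}
It is jointly convex in $(\mu',\mu)$. Let $\nu$ be the image of $\mu$ by $\nabla f$. The integrand equals $f(X) + f^*(\nabla f(U)) - X \cdot \nabla f(U)$, and every coupling of $\mu'$ and $\nu$ lifts to a coupling of $\mu'$ and $\mu$. Therefore
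\begin{equation}\label{eq:breg}
  \Cost_f(\mu',\mu) = \int f \dd\mu' + \int f^* \dd\nu - T(\mu',\nu).
\end{equation}

\begin{lem}\label{lem:coer}
  Under Assumption~\eqref{ass:E}, let $\mu \in \Ps$ be centred, and let $f$ be a potential for $(\mu,\nu)$ with $f(0)=0$. Then
  \begin{equation*}
    f(x) \geq \frac{\kappa}{2}|x| - 2T(\mu,\nu) \quad \text{for all $x$}, \qquad T(\mu,\nu) \geq \frac{\kappa}{4}\int |x| \mu(\dd x).
  \end{equation*}
\end{lem}
\begin{proof}
  We have $f^* \geq 0$, and $m := \int f^* \dd\nu \leq T(\mu,\nu)$ because $\int f \dd\mu \geq f(0) = 0$. Integrating $f(x) \geq x \cdot y - f^*(y)$ against $\nu$ gives $f \geq -m$. It follows that
  \begin{equation*}
    f(x) + m \geq [x \cdot y - f^*(y) + m]^+ \geq [x \cdot y]^+ - f^*(y).
  \end{equation*}
  Integrating again gives $f(x) \geq \kappa|x|/2 - 2m$, which is the first claim. It also yields $T(\mu,\nu) = \int f \dd\mu + m \geq \frac{\kappa}{2}\int|x|\dd\mu - T(\mu,\nu)$.
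\end{proof}

An integration by parts gives $T(P_{\infty},\nu) = \int x \cdot \nabla\varphi \,\dd P_{\infty} = d$. Hence $\int |x| \dd P_{\infty} \leq 4d/\kappa$. Since $P_{\infty}$ is log-concave, we deduce from~\cite{borell} that $\int \exp(c|x|)\dd P_{\infty} \leq 2$, and from~\cite{bobkov} that its Cheeger constant and spectral gap are at least $c$.

\subsection{Proof of Propositions~\ref{prop:gibbs} and~\ref{prop:nl}}\label{ss:props}

\begin{proof}[Proof of Proposition~\ref{prop:gibbs}]
  As $y \mapsto |y \cdot \theta|$ is convex, $\nu_n$ satisfies~\eqref{ass:E} with the constant $2\kappa/3$. By Lemma~\ref{lem:coer}, $H^0_n(z) \geq \frac{\kappa}{6}\sum_i |z_i|$ on $M_n$, so that $\exp(-H_n)$ is integrable. The normalised measure is reversible. It is the only stationary one, because the transition kernels are equivalent to the Lebesgue measure on $M_n$. By convexity and integration by parts,
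  \begin{equation*}
    \Exp[H_n(Z)] - H_n(0) \leq \Exp[Z \cdot \nabla H_n(Z)] = (n-1)d.
  \end{equation*}
  By symmetry, this gives $\frac{\kappa}{6}\Exp[|Z_1|] \leq d + 2\delta_n$. The law of $Z_1$ is log-concave by Pr\'ekopa's theorem, and the exponential moment follows from~\cite{borell}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:nl}]
  By the Girsanov theorem, a Brownian motion with a bounded adapted drift has, at each time $t>0$, a law $\mu_t$ equivalent to the Lebesgue measure. The potential $\varphi_t$ for $(\mu_t,\nu)$ with $\varphi_t(0)=0$ is then unique. It depends continuously on $t>0$, by uniqueness, the Arzel\`a--Ascoli theorem and Fatou's lemma.

  For $U \in L^2$, write $\mathcal{T}(U) := T(\mathrm{Law}(U),\nu)$. Given $h \in (0,1)$, define
  \begin{equation*}
    X^h(t) := X(0) - \int_0^t Y^h(s)\dd s + \sqrt{2}W(t),
  \end{equation*}
  where $Y^h = 0$ on $[0,h)$ and, on $[kh,(k+1)h)$, $Y^h$ is the image of $X^h(kh)$ by the optimal map from its law to $\nu$. For $s \geq h$ and $U \in L^2$, \eqref{T2} gives
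  \begin{equation}\label{eq:subgrad}
    \Exp[(U - X^h(s)) \cdot Y^h(s)] \leq \mathcal{T}(U) - \mathcal{T}(X^h(s)) + C\sqrt{h}.
  \end{equation}
  Adding this inequality to its analogue for $h' \leq h$, we get $\Exp[|X^h(t) - X^{h'}(t)|^2] \leq C(1+t)\sqrt{h}$. So $X^h$ converges in $L^2$, locally uniformly in time, to a process $X$. Its drift $-Y$ is a weak limit of $-Y^h$, hence is bounded and progressive. Let $\varphi_s$ be the potentials of $X$. We integrate~\eqref{eq:subgrad} in time with $U = X(s) + aV(s)$, where $V$ is a bounded process and $a>0$, and let $h \to 0$. By~\eqref{T1},
  \begin{equation*}
    a\int_0^t \Exp[V(s) \cdot Y(s)]\dd s \leq \int_0^t \Exp[\varphi_s(X(s)+aV(s)) - \varphi_s(X(s))]\dd s.
  \end{equation*}
  Letting $a \to 0$ shows that $Y(s) = \nabla\varphi_s(X(s))$ almost everywhere. This proves existence.

  Any solution solves an ordinary stochastic differential equation with a bounded measurable drift. By~\cite{veretennikov}, it can be realised with a prescribed Brownian motion and a prescribed initial variable. Let $X$ and $X'$ be solutions associated with $\nu$ and $\nu'$, driven by the same Brownian motion, with laws $\mu_t, \mu'_t$ and drifts $-Y, -Y'$. For almost every $t$,
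  \begin{equation}\label{eq:mono}
    \begin{aligned}
      \frac{1}{2}\frac{\dd}{\dd t}\Exp[|X-X'|^2] & = -\Exp[(X-X')\cdot(Y-Y')]\\
      & \leq T(\mu_t,\nu') - T(\mu_t,\nu) + T(\mu'_t,\nu) - T(\mu'_t,\nu').
    \end{aligned}
  \end{equation}
  The right-hand side vanishes for $\nu=\nu'$. This gives the contraction property and uniqueness, whence the semigroup property.
\end{proof}

\subsection{Convergence to equilibrium}\label{ss:relax}
Let $\Ent(\mu) := \int \mu\log\mu$, and consider the free energy $F(\mu) := \Ent(\mu) + T(\mu,\nu)$, whose link with moment measures was studied in~\cite{santambrogio}. By~\eqref{eq:breg},
\begin{equation*}
  F(\mu) - F(P_{\infty}) = \Ent(\mu | P_{\infty}) - \Cost_{\varphi}(\mu,P_{\infty}),
\end{equation*}
where $\Ent(\cdot|\cdot)$ is the relative entropy. Cordero-Erausquin~\cite[Theorem~\ref{prop:nl}]{ce} proved that, when $\mu$ and $P_{\infty}$ have the same mean, this deficit is at least a universal constant times the transport cost associated with $\mathcal{N}(h|x-y|)$. Here $\mathcal{N}(r) := \min\{r,r^2\}$ and $h$ is the Cheeger constant of $P_{\infty}$. Thus, for centred $\mu$,
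\begin{equation}\label{eq:ce}
  F(\mu) - F(P_{\infty}) \geq c \inf_{X \sim \mu, \, U \sim P_{\infty}} \Exp[\mathcal{N}(|X-U|)].
\end{equation}
We use~\eqref{eq:ce} to bound the dissipation of $\Ws_2$ from below, in the spirit of~\cite{bgg}.

Projecting $\mu_0$ onto $L\B$ and recentring moves it by at most $e_L(\mu_0)^{1/2}$ in $\Ws_2$. By Proposition~\ref{prop:nl}, we may therefore assume that $\mu_0$ is centred and supported in $2L\B$. Let $X$ solve~\eqref{eq:NLSDE}, with laws $\mu_t$ and drift $-Y$, and set $w(t) := \Ws_2^2(\mu_t,P_{\infty})$. Then $w(t) \leq w(0) \leq CL^2$.

\subsubsection{Tails}
The bound on $w$ gives $T(\mu_t,\nu) \leq CL$. By convexity and Lemma~\ref{lem:coer}, $x \cdot \nabla\varphi_t(x) \geq \kappa|x|/2 - CL$. For $V(x) := \exp(\theta\sqrt{1+|x|^2})$ and $0<\theta \leq \kappa/4$, it follows that
\begin{equation*}
  \Delta V - \nabla\varphi_t \cdot \nabla V \leq \theta V\left(\theta - \frac{\kappa}{2} + \frac{CL}{\sqrt{1+|x|^2}}\right) \leq -\frac{\theta\kappa}{8}V + \mathrm{e}^{CL}.
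\end{equation*}
We fix $\theta = \theta(d,\kappa)$ so small that $\int \exp(\theta|x|)\dd P_{\infty} \leq 2$. It\^o's formula gives
\begin{equation}\label{eq:tails}
  \sup_{t \geq 0} \Exp[\exp(\theta|X(t)|)] \leq \mathrm{e}^{CL}.
\end{equation}

\subsubsection{Dissipation}
Fix $t \geq 0$ and $s \in (0,1)$. Let $X' := X(t) + \sqrt{2}(W(t+s)-W(t))$, with law $\mu' = \mu_t * \gamma_{2s}$. The evolution variational inequality for the heat flow~\cite[Chapter~11]{ags} gives
\begin{equation*}
  \Ws_2^2(\mu',P_{\infty}) \leq w(t) + 2s\left(\Ent(P_{\infty}) - \Ent(\mu')\right).
\end{equation*}
Let $U$ have law $P_{\infty}$ and be optimally coupled with $X'$. Since $X(t+s) = X' - \int_t^{t+s} Y(r)\dd r$,
\begin{equation*}
  w(t+s) \leq \Ws_2^2(\mu',P_{\infty}) + 2\int_t^{t+s}\Exp[Y(r) \cdot (U-X')]\dd r + s^2.
\end{equation*}
We have $\Exp[Y(r) \cdot U] \leq T(P_{\infty},\nu)$. Moreover $\Exp[|X(r)-X'|] \leq C\sqrt{s}$, so that~\eqref{T2} gives $\Exp[Y(r) \cdot X'] \geq T(\mu',\nu) - C\sqrt{s}$. Altogether,
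\begin{equation}\label{eq:evi}
  w(t+s) - w(t) \leq -2s\left(F(\mu') - F(P_{\infty})\right) + Cs^{3/2}.
\end{equation}

For $M \geq 1$, we have $r^2 \leq M\mathcal{N}(r) + r^2\ind{r>M}$. Take $M = C_1L$. By~\eqref{eq:tails}, if $C_1$ is large enough, the last term has expectation at most $\mathrm{e}^{-L}$ when $r$ is the distance in any coupling of $\mu'$ and $P_{\infty}$. Then~\eqref{eq:ce} yields
\begin{equation*}
  \Ws_2^2(\mu',P_{\infty}) \leq CL\left(F(\mu') - F(P_{\infty})\right) + \mathrm{e}^{-L}.
\end{equation*}
We insert this in~\eqref{eq:evi} and let $s \to 0$. The upper right derivative of the continuous function $w$ is at most $-c(w - \mathrm{e}^{-L})/L$. Hence $w(t) \leq \mathrm{e}^{-L} + CL^2\mathrm{e}^{-ct/L}$, which proves point~\eqref{it:1} of Theorem~\ref{theo:main}.

\section{Matching of independent diffusions}\label{s:match}

In this section, we bound the Bregman cost between the empirical measure of independent diffusions and its mean. The convex function is only assumed to be Lipschitz. Subsection~\ref{ss:elem} contains elementary inequalities, Subsection~\ref{ss:gauss} treats nearly Gaussian samples, and Subsection~\ref{ss:diff} treats diffusions.

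\subsection{Elementary inequalities}\label{ss:elem}
For a convex $1$-Lipschitz function $f$, let
\begin{equation*}
  \omega_f(x,\lambda) := \sup_{|v| \leq \lambda}\{f(x+v) + f(x-v) - 2f(x)\} \in [0,2\lambda].
\end{equation*}
\begin{enumerate}[label=(C\arabic*), ref=C\arabic*]
  \item\label{C1} If $f$ is differentiable at $x$, then $0 \leq f(x+v) - f(x) - \nabla f(x) \cdot v \leq \omega_f(x,|v|)$.
  \item\label{C2} If $q$ is a product of $d$ probability densities on $\R$, each bounded by $b$, then $\int \omega_f(x,\lambda)q(x)\dd x \leq 2d^2b\lambda^2$ for all $\lambda>0$.
\end{enumerate}
The first follows from convexity. For the second, the second difference is a convex function of $v$, and $\lambda\B$ lies in the convex hull of the vectors $\pm\sqrt{d}\lambda e_j$. So $\omega_f(x,\lambda)$ is at most the sum of the $d$ second differences with step $\sqrt{d}\lambda$ along the axes. Each of these has integral at most $2d\lambda^2$ on every line parallel to its axis.

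We also need the following classical type of Gaussian bound.

\begin{lem}\label{lem:kernel}
  Let $b$ be a measurable drift with $|b| \leq 1$. For $t \leq 1$, the density $p_t(x,\cdot)$ of the solution to $\dd X = b(t,X)\dd t + \sqrt{2}\dd W$ started from $x$ satisfies, almost everywhere,
  \begin{equation*}
    C^{-1}\mathrm{e}^{-|z-x|/2} \leq \frac{p_t(x,z)}{\gamma_{2t}(z-x)} \leq C\mathrm{e}^{|z-x|/2}.
  \end{equation*}
\end{lem}
\begin{proof}
  Let $B = x + \sqrt{2}W$. By the Girsanov theorem, the ratio is the expectation of $\exp(\frac{1}{2}\int b \cdot \dd B - \frac{1}{4}\int|b|^2\dd s)$ given $B(t)=z$. Under this conditioning, $\dd B = \frac{z-B(s)}{t-s}\dd s + \sqrt{2}\dd\beta$ for a Brownian motion $\beta$. The exponent is therefore the sum of $\frac{1}{\sqrt{2}}\int b \cdot \dd\beta - \frac{1}{4}\int|b|^2\dd s$ and of a term bounded in absolute value by $\frac{1}{2}(|z-x| + A_0)$, where
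  \begin{equation*}
    A_0 := \int_0^t \frac{|B(s) - \Exp[B(s)]|}{t-s}\dd s.
  \end{equation*}
  With respect to the probability measure $\dd s/(2\sqrt{t(t-s)})$, $A_0$ is an average of norms of centred Gaussian vectors with covariance at most $8I$. By Jensen's inequality, $\Exp[\exp(A_0)] \leq C$. The upper bound now follows from the Cauchy--Schwarz inequality, and the lower bound from Jensen's inequality.
\end{proof}

\subsection{Nearly Gaussian samples}\label{ss:gauss}

\begin{prop}\label{prop:match}
  Let $A \geq 1$, and let $K, N \geq 1$ be integers with $N \leq \mathrm{e}^K$. Let $\hat{q}$ be the empirical measure of $N$ independent random vectors of $\R^d$. Assume that $q := \Exp[\hat{q}]$ has a density such that
  \begin{equation}\label{eq:near}
    A^{-1}\mathrm{e}^{-A|x|/K} \leq q(x)/\gamma_1(x) \leq A\mathrm{e}^{A|x|/K}.
  \end{equation}
  Then, for every convex $1$-Lipschitz function $\phi$, with $C$ depending only on $d$ and $A$,
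  \begin{equation*}
    \Exp[\Cost_{\phi}(\hat{q},q)] \leq CK^pN^{-\alpha}, \qquad \Exp[\Ws_2^2(\hat{q},q)] \leq CK^pN^{-\alpha}.
  \end{equation*}
\end{prop}

The proof is a dual version of the dyadic method of~\cite{akt}. It uses that the duality gap controls the gradient of the potential, an idea familiar from the stability theory of optimal maps~\cite{dm}. For the quadratic cost and exactly Gaussian samples, see~\cite{ledoux}.

\subsubsection{Dual formulation}
Let $f$ be a potential for $\hat{q}$ and the image of $q$ by $\nabla\phi$. Set
\begin{equation*}
  g := \phi - f, \qquad \Gamma(z) := f(z) + f^*(\nabla\phi(z)) - z \cdot \nabla\phi(z) \geq 0.
\end{equation*}
By~\eqref{eq:breg} and~\eqref{T1},
\begin{equation}\label{eq:dual}
  \Cost_{\phi}(\hat{q},q) = \int g \,\dd(\hat{q}-q) - \int \Gamma \dd q.
\end{equation}
For every $v$, we have $\Gamma(z) \geq v \cdot \nabla\phi(z) - f(z+v) + f(z)$. With~\eqref{C1}, this gives, for almost every $z$ and all $\lambda>0$,
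\begin{equation}\label{eq:grad}
  \lambda|\nabla g(z)| \leq \Gamma(z) + \omega_f(z,\lambda).
\end{equation}

Divide $\Omega := [-K,K)^d$ into $M := (2K^2)^d$ cubes $Q$ of side $1/K$. Write $m_Q := q(Q)$ and $G_Q := \av{|\nabla g|}{Q}$. By~\eqref{eq:near}, on each $Q$ the density $q$ is comparable, within constant factors, to the value of $\gamma_1$ at the centre of $Q$. Averaging~\eqref{eq:grad} over $Q$ and using~\eqref{C2}, we get
\begin{equation*}
  G_Q \leq \frac{C}{\lambda m_Q}\int_Q \Gamma \dd q + CK\lambda.
\end{equation*}
We optimise in $\lambda$ and sum over $Q$, to obtain
\begin{equation}\label{eq:G}
  \mathcal{G}^2 := \sum_Q m_QG_Q^2 \leq CK\int \Gamma \dd q.
\end{equation}
We shall find nonnegative random variables $\Xi$ and $\Xi'$, whose definition does not involve $f$, such that
\begin{equation}\label{eq:goal}
  \int g \,\dd(\hat{q}-q) \leq \Xi\,\mathcal{G} + \Xi', \qquad \Exp[\Xi^2] + \Exp[\Xi'] \leq CK^pN^{-\alpha}.
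\end{equation}
Then~\eqref{eq:dual} and~\eqref{eq:G} give $\Cost_{\phi}(\hat{q},q) \leq CK\Xi^2 + \Xi'$, which is the first claim. Since $M$ is polynomial in $K$, it is enough to prove a bound of the form~\eqref{eq:goal} for the integral over each cube and over $\Omega^c$. We normalise $f$ so that $\av{g}{Q_0} = 0$, where $Q_0 := [0,1/K)^d$.

\subsubsection{Tail terms}
Let $E$ be the union of $\Omega^c$ and of the cubes with $Nm_Q<1$. Since $|g(x)| \leq C(1+|x|)$, the contribution of $E$ is at most $C\int_E (1+|x|)\dd(\hat{q}+q)$. Its expectation is at most $C\mathrm{e}^{-K} + CKM/N \leq CK^p/N$.

From now on, $Q$ is a cube with $Nm_Q \geq 1$. We write $g = \av{g}{Q} + (g - \av{g}{Q})$ on $Q$.

\subsubsection{Coarse terms}
Join $Q$ to $Q_0$ by a chain of distinct cubes, consecutive ones sharing a face, along which the norm of the centre does not increase. Every cube $Q'$ of the chain has $m_{Q'} \geq cm_Q$, and consecutive cubes satisfy $|\av{g}{Q'} - \av{g}{Q''}| \leq G_{Q'} + G_{Q''}$. By the Cauchy--Schwarz inequality,
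\begin{equation*}
  |\av{g}{Q} \, (\hat{q}-q)(Q)| \leq CM^{1/2} \, \frac{|(\hat{q}-q)(Q)|}{m_Q^{1/2}} \, \mathcal{G}.
\end{equation*}
By independence, $\Exp[(\hat{q}-q)(Q)^2] \leq m_Q/N$. So this term has the required form.

\subsubsection{Fine terms}
Let $J \geq 0$ be the largest integer with $2^{Jd} \leq Nm_Q$, and note that $J \leq 2K$. For $j \leq J$, let $\mathcal{R}_j$ be the partition of $Q$ into $2^{jd}$ equal cubes, and let $g_j$ be equal to $\av{g}{R}$ on each $R \in \mathcal{R}_j$. Set $D_j := \max_{R \in \mathcal{R}_j}|(\hat{q}-q)(R)|$. We have $q(R) \leq Cm_Q2^{-jd}$, $Nm_Q2^{-jd} \geq 1$ and $2^{jd} \leq \mathrm{e}^K$. Bernstein's inequality and a union bound therefore give
\begin{equation}\label{eq:bern}
  \Exp[D_j^2] \leq CK^2m_Q2^{-jd}/N.
\end{equation}
Since $m_Q2^{-Jd}$ is comparable to $1/N$, the variable $D' := \max_{R \in \mathcal{R}_J}(\hat{q}+q)(R) \leq D_J + C/N$ also satisfies~\eqref{eq:bern} with $j=J$. In particular, $\Exp[D'] \leq CK/N$.

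The $L^1$ Poincar\'e inequality on the cubes of $\mathcal{R}_{j-1}$ shows that the values of $|g_j - g_{j-1}|$ on the cubes of $\mathcal{R}_j$ have sum at most $C2^{j(d-1)}G_Q$. Hence
\begin{equation*}
  \int_Q (g_J - g_0)\dd(\hat{q}-q) \leq CG_Q\sum_{j=1}^J 2^{j(d-1)}D_j.
\end{equation*}
Let $r := \sqrt{d}\,2^{-J}/K$. For $R \in \mathcal{R}_J$, all $x \in R$ and almost all $z \in R$, \eqref{C1} gives
\begin{equation*}
  |g(x)-g(z)| \leq r|\nabla g(z)| + \omega_{\phi}(z,r) + \omega_f(z,r).
\end{equation*}
We average over $z \in R$, sum over $R$ and apply~\eqref{C2} on $Q$. This yields
\begin{equation*}
  \int_Q |g-g_J|\dd(\hat{q}+q) \leq D'\sum_{R \in \mathcal{R}_J}\sup_R|g-g_J| \leq CD'\left(2^{J(d-1)}G_Q + 2^{J(d-2)}\right).
\end{equation*}
As $G_Q \leq m_Q^{-1/2}\mathcal{G}$, the integral of $g - \av{g}{Q}$ over $Q$ is at most $C(\Xi_Q\mathcal{G} + \Xi'_Q)$, with
\begin{equation*}
  \Xi_Q := m_Q^{-1/2}\Big(\sum_{j=1}^J 2^{j(d-1)}D_j + 2^{J(d-1)}D'\Big), \qquad \Xi'_Q := 2^{J(d-2)}D'.
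\end{equation*}
Finally, $2^{j(d-2)} \leq N^{1-\alpha}$ for all $j \leq J$. By~\eqref{eq:bern},
\begin{equation*}
  \Exp[\Xi_Q^2]^{1/2} \leq \frac{CK}{\sqrt{N}}\sum_{j=0}^J 2^{j(d-2)/2} \leq CK^2N^{-\alpha/2}, \qquad \Exp[\Xi_Q'] \leq CKN^{-\alpha}.
\end{equation*}
This proves~\eqref{eq:goal}.

\subsubsection{Quadratic cost}
Let $h$ be the convex $K$-Lipschitz function equal to $|x|^2/2$ on $K\B$ and to $K|x| - K^2/2$ elsewhere. Then
\begin{equation*}
  |x-z|^2 \leq 2\big(h(x) - h(z) - \nabla h(z) \cdot (x-z)\big) + 4|x|^2\ind{|x|>K} + 4|z|^2\ind{|z|>K}.
\end{equation*}
The last two terms contribute at most $C\mathrm{e}^{-K} \leq C/N$ in expectation. Applying the first claim to $\phi = h/K$ completes the proof of Proposition~\ref{prop:match}.

\subsection{Diffusions started from arbitrary points}\label{ss:diff}
From now on, $K := \lceil\log n\rceil$.

\begin{prop}\label{prop:diff}
  Let $\bar{X}_1, \ldots, \bar{X}_n$ be independent diffusions as in Lemma~\ref{lem:kernel}, started from deterministic points of $L\B$, with $L \geq 1$. Let $\mu_t := \Exp[\mu_{\bar{X}(t)}]$. For $0<t \leq K^{-2}$ and every convex $1$-Lipschitz function $\phi$,
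  \begin{equation*}
    \sqrt{t}\,\Exp[\Cost_{\phi}(\mu_{\bar{X}(t)},\mu_t)] + \Exp[\Ws_2^2(\mu_{\bar{X}(t)},\mu_t)] \leq CL^2K^pn^{-\alpha}.
  \end{equation*}
\end{prop}
\begin{proof}
  Group the particles according to the cell of their starting point in a grid of mesh $\sqrt{t}/K$. There are $m \leq (CLK/\sqrt{t})^d$ nonempty groups, with sizes $N_1, \ldots, N_m$. In each group, centre the positions at the centre of the cell and divide them by $\sqrt{2t}$. The rescaled starting points have norm at most $\sqrt{d}/K$, and $\sqrt{t} \leq 1/K$. By Lemma~\ref{lem:kernel}, condition~\eqref{eq:near} holds with $A = A(d)$.

  Undoing the scaling multiplies $\Ws_2^2$ by $2t$, and multiplies the Bregman costs of $1$-Lipschitz functions by $\sqrt{2t}$. By joint convexity of both costs and Proposition~\ref{prop:match}, the quantity to be estimated is at most
  \begin{equation*}
    CtK^p\sum_{l=1}^m \frac{N_l}{n}N_l^{-\alpha} \leq CtK^p\left(\frac{m}{n}\right)^{\alpha},
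  \end{equation*}
  where we used H\"older's inequality. Since $d\alpha \leq 2$, we have $tm^{\alpha} \leq CL^2K^2$.
\end{proof}

\section{Convergence of the particle system}\label{s:cv}

We prove points~\eqref{it:2} and~\eqref{it:3} of Theorem~\ref{theo:main} by considering successively short times, finite horizons and long times. We denote by $S^n_t$ the semigroup of Proposition~\ref{prop:nl} associated with $\nu_n$.

\subsection{Short times}

\begin{prop}\label{prop:short}
  Assume that $H_n = H^0_n$. There is $c_0 = c_0(d) \in (0,1/2]$ such that, with $\tau := c_0K^{-2}$, the solution to~\eqref{eq:SDE} started from $x \in (L\B)^n$, $L \geq 1$, satisfies
  \begin{equation*}
    \forall t \in (0,\tau], \qquad \Exp[\Ws_2^2(\mu_{X(t)}, S^n_t\mu_x)] \leq CL^2K^pn^{-\alpha}.
  \end{equation*}
\end{prop}

Let $\mu_t := S^n_t\mu_x$, and let $\varphi_t$ be the potential for $(\mu_t,\nu_n)$. Let $\bar{X}_i$ solve
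\begin{equation*}
  \dd\bar{X}_i(t) = -\nabla\varphi_t(\bar{X}_i(t))\dd t + \sqrt{2}\dd W_i(t), \qquad \bar{X}_i(0) = x_i,
\end{equation*}
with the same Brownian motions as in~\eqref{eq:SDE}. These processes are independent. By uniqueness for this equation, $\Exp[\mu_{\bar{X}(t)}] = \mu_t$. Set $r_i := \sup_{t \leq \tau}|X_i(t) - \bar{X}_i(t)|$, and note that $r_i \leq 2\tau \leq 1$. In view of Proposition~\ref{prop:diff}, it suffices to bound the expectation of $\frac{1}{n}\sum_i r_i^2$.

\subsubsection{Fenchel gaps}
Let $Y_i := \nabla_iH^0_n(X)$ and $D_t(a,y) := \varphi_t(a) + \varphi_t^*(y) - a \cdot y \geq 0$. By convexity of $\varphi_t$ and the Fenchel inequality, for each $i$,
\begin{equation*}
  \begin{aligned}
    \frac{1}{2}\frac{\dd}{\dd t}|X_i - \bar{X}_i|^2 & = (X_i - \bar{X}_i) \cdot (\nabla\varphi_t(\bar{X}_i) - Y_i)\\
    & \leq \varphi_t(X_i) - \varphi_t(\bar{X}_i) - X_i \cdot Y_i + \bar{X}_i \cdot Y_i \leq D_t(X_i,Y_i).
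  \end{aligned}
\end{equation*}
Thus $r_i^2 \leq 2\int_0^{\tau} D_t(X_i,Y_i)\dd t$. The assignment that defines $Y$ minimises $\sum_i D_t(X_i,y_{\sigma(i)})$, so we may replace it with the optimal assignment of $\bar{X}$. Moreover,
\begin{equation*}
  D_t(a,y) \leq D_t(a,y) + D_t(2b-a,y) \leq 2D_t(b,y) + \omega_{\varphi_t}(b,|a-b|).
\end{equation*}
We apply this with $a = X_i$ and $b = \bar{X}_i$. By~\eqref{eq:breg}, we obtain
\begin{equation}\label{eq:key}
  \frac{1}{n}\sum_{i=1}^n r_i^2 \leq 4\int_0^{\tau}\Cost_{\varphi_t}(\mu_{\bar{X}(t)},\mu_t)\dd t + \frac{2}{n}\sum_{i=1}^n A_i(r_i),
\end{equation}
where $A_i(\lambda) := \int_0^{\tau}\omega_{\varphi_t}(\bar{X}_i(t),\lambda)\dd t$. Since $t^{-1/2}$ is integrable at $0$, Proposition~\ref{prop:diff} bounds the expectation of the first term by $CL^2K^pn^{-\alpha}$.

\subsubsection{Occupation term}
By Lemma~\ref{lem:kernel}, the transition density of $\bar{X}_i$ from time $s$ to time $t$ is at most $C\gamma_{4(t-s)}(z-x)$. By~\eqref{C2}, the conditional expectation of $\omega_{\varphi_t}(\bar{X}_i(t),\lambda)$ given the past at time $s$ is at most $C\lambda^2/\sqrt{t-s}$. Its integral over $t \in [s,\tau]$ is at most $C_0\lambda^2\sqrt{\tau}$, for some $C_0 = C_0(d) \geq 1$. Khasminskii's lemma gives
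\begin{equation*}
  \Exp\left[\exp\left(\frac{A_i(\lambda)}{2C_0\lambda^2\sqrt{\tau}}\right)\right] \leq 2.
\end{equation*}
We choose $\sqrt{\tau} = 1/(64C_0K)$, so that $\Pr(A_i(\lambda) > \lambda^2/16) \leq 2n^{-2}$.

Outside an event of probability at most $C/n$, the bound $A_i(\lambda) \leq \lambda^2/16$ thus holds for all $\lambda = 2^{-j}$ with $0 \leq j \leq \lceil\log_2 n\rceil$. The smallest such $\lambda$ with $\lambda \geq r_i$ is at most $\max\{2r_i,1/n\}$. As $A_i$ is nondecreasing, we get $A_i(r_i) \leq r_i^2/4 + n^{-2}$. On the exceptional event, $A_i(r_i) \leq 2\tau r_i \leq 1$. Hence
\begin{equation*}
  2\Exp[A_i(r_i)] \leq \frac{1}{2}\Exp[r_i^2] + \frac{C}{n}.
\end{equation*}
The last term of~\eqref{eq:key} can therefore be absorbed in the left-hand side, which proves Proposition~\ref{prop:short}.

\subsection{Finite horizons}

\begin{prop}\label{prop:finite}
  Under Assumption~\eqref{ass:E}, let $\eps_n \leq \kappa/3$ and $L \geq \log(1/\eps_n)$. For every $z \in M_n$, the projected particle system started from $z$ satisfies
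  \begin{equation*}
    \forall t \geq 0, \qquad \Exp[\Ws_2^2(\mu_{Z(t)},S_t\mu_z)] \leq C\left((L+t)^p\eps_n + e_L(\mu_z)\right).
  \end{equation*}
\end{prop}
\begin{proof}
  Note that $\kappa \leq 1$, so that $L \geq 1$. Since $H_n$ is convex, the distance between two solutions driven by the same noise does not increase. Project each $z_i$ onto $L\B$ and recentre. This produces $z' \in M_n$ with $|z'_i| \leq 2L$ and $\frac{1}{n}|z-z'|^2 \leq e_L(\mu_z)$. By Proposition~\ref{prop:nl}, we may thus assume that $|z_i| \leq 2L$ for all $i$, and prove the bound without its last term. Centring a measure brings it closer to any centred measure, so we may also replace $Z$ with $X$.

  \emph{From $H_n$ to $H^0_n$.} By convexity, $(x-x') \cdot (\nabla H_n(x) - \nabla H^0_n(x')) \geq -2n\delta_n$. If $X^0$ solves~\eqref{eq:SDE} for $H^0_n$, with the same noise and initial condition, then $\frac{1}{n}|X(t)-X^0(t)|^2 \leq 4\delta_nt$.

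  \emph{From particles to $S^n_t$.} Divide $[0,t]$ into $m := \lceil t/\tau\rceil$ equal intervals with endpoints $t_j$. Since $S^n$ is a semigroup of contractions,
  \begin{equation*}
    \Ws_2(\mu_{X^0(t)},S^n_t\mu_z) \leq \sum_{j=0}^{m-1}\Ws_2(\mu_{X^0(t_{j+1})},S^n_{t/m}\mu_{X^0(t_j)}).
  \end{equation*}
  The drifts are bounded, so that $\Exp[\max_i|X^0_i(t_j)|^2] \leq C(L+t+K)^2$. The Markov property, Proposition~\ref{prop:short} and Minkowski's inequality give
  \begin{equation*}
    \Exp[\Ws_2^2(\mu_{X^0(t)},S^n_t\mu_z)] \leq C(L+t+K)^pn^{-\alpha}.
  \end{equation*}
  As $\alpha\log n \leq L + \log(\eps_nn^{\alpha})$ and $\eps_nn^{\alpha} \geq 1$, we have $K^pn^{-\alpha} \leq CL^p\eps_n$. The right-hand side is thus at most $C(L+t)^p\eps_n$.

  \emph{From $S^n_t$ to $S_t$.} At any time $s \leq t$, both nonlinear processes started from $\mu_z$ are bounded in norm by $2L + t + \sqrt{2}|W(s)|$, and $\Exp[\exp(\sqrt{2}|W(s)|)] \leq 2^d\mathrm{e}^{dt}$. With $M := 3L + (d+1)t$, the last term in~\eqref{eq:Tnu} is therefore at most $C\mathrm{e}^{-L} \leq C\eps_n$ for both laws. Then~\eqref{eq:mono} gives $\Ws_2^2(S^n_t\mu_z,S_t\mu_z) \leq Ct(L+t)\eps_n$.
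\end{proof}

\subsection{Stationary distribution and long times}
Let $L \geq \log(1/\eps_n)$, and let $t_* := CL^2$ be the time given by point~\eqref{it:1} of Theorem~\ref{theo:main}. Combining that point with Proposition~\ref{prop:finite}, we obtain, for every initial condition,
\begin{equation}\label{eq:gen}
  \Exp[\Ws_2^2(\mu_{Z(t_*)},P_{\infty})] \leq C\left(L^p\eps_n + \Exp[e_L(\mu_{Z(0)})]\right).
\end{equation}

\subsubsection{Proof of point~\eqref{it:2}}
Let $Z(0)$ have law $P^n_{\infty}$. Then $Z(t_*)$ has the same law, and $\Exp[e_L(\mu_{Z(0)})] \leq C\mathrm{e}^{-cL}$ by Proposition~\ref{prop:gibbs}. We conclude by taking for $L$ a large multiple of $\log(1/\eps_n)$ in~\eqref{eq:gen}.

\subsubsection{Proof of point~\eqref{it:3}}
Note that $e_L(\mu_{Z(0)}) \leq 2\Ws_2^2(\mu_{Z(0)},\mu_0) + 2e_L(\mu_0)$. For $t \leq t_*$, the claim follows from Propositions~\ref{prop:finite} and~\ref{prop:nl}.

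For $t>t_*$, take an independent configuration $Z'$ with law $P^n_{\infty}$, and relabel it so that $\frac{1}{n}|Z(t_*)-Z'|^2 = \Ws_2^2(\mu_{Z(t_*)},\mu_{Z'})$. From time $t_*$ on, let it evolve with the same noise as $Z$. Since $H_n$ is symmetric, the relabelling does not affect the law of the empirical measure, so that $\mu_{Z'(t)}$ is stationary. The distance between the two systems does not increase, whence
\begin{equation*}
  \Ws_2(\mu_{Z(t)},S_t\mu_0) \leq \Ws_2(\mu_{Z(t_*)},P_{\infty}) + \Ws_2(P_{\infty},\mu_{Z'}) + \Ws_2(\mu_{Z'(t)},P_{\infty}) + \Ws_2(P_{\infty},S_t\mu_0).
\end{equation*}
The first term is controlled by~\eqref{eq:gen}, the next two by point~\eqref{it:2}, and the last by point~\eqref{it:1}. This completes the proof of Theorem~\ref{theo:main}.

\section{Fluctuations of the stationary distribution}\label{s:clt}

In this section we prove Theorem~\ref{theo:clt}. Let $Z$ have law $P^n_{\infty}$, and set $Y_i := \nabla_iH^0_n(Z)$ and $\bar{Y}_i := \nabla\varphi(Z_i)$. We use a theorem of Klartag~\cite[Theorem~1.1]{klartag}: for the uniform measure on a centred convex body contained in $\B$, $\Delta\varphi \leq 2$. In particular, $0 \leq D^2\varphi \leq 2I$.

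\subsection{Convergence of the ranks}

\begin{lem}\label{lem:ranks}
  Under the assumptions of Theorem~\ref{theo:clt}, $\Exp[|Y_1-\bar{Y}_1|^2] \leq C\eta_n$.
\end{lem}
\begin{proof}
  For $L \geq 1$, the function $\psi_L(y) := \sup_{|x| \leq L}\{x \cdot y - \varphi(x)\}$ is convex, $L$-Lipschitz, and at most $\varphi^*$. Let $y \in \B$. Testing the supremum at $x + \frac{1}{2}(y-\nabla\varphi(x))$ if $|x| \leq L-1$, and at $0$ otherwise, we get
  \begin{equation*}
    \tfrac{1}{4}|y-\nabla\varphi(x)|^2 \leq \varphi(x) + \psi_L(y) - x \cdot y + (1+2|x|)\ind{|x|>L-1}.
  \end{equation*}
  We average over the pairs $(Z_i,Y_i)$, and replace $\nu_n$ with $\nu$ by means of~\eqref{eq:Tnu} and the definition of $\rho$. By~\eqref{eq:breg},
  \begin{equation*}
    \frac{1}{4n}\sum_{i=1}^n|Y_i-\bar{Y}_i|^2 \leq \Cost_{\varphi}(\mu_Z,P_{\infty}) + 2L\eps_n + C\int_{|x|>L-1}(1+|x|)\mu_Z(\dd x).
  \end{equation*}
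  The bound on $D^2\varphi$ gives $\Cost_{\varphi} \leq \Ws_2^2$. We take for $L$ a large multiple of $\log(1/\eps_n)$, and apply Theorem~\ref{theo:main} and Proposition~\ref{prop:gibbs}.
\end{proof}

Both remaining steps rely on integration by parts. If $V : (\R^d)^n \to M_n$ and $G : (\R^d)^n \to \mathbb{C}$ are smooth and bounded, with bounded first derivatives, then
\begin{equation}\label{eq:ipp}
  \Exp\left[G(Z)\left(\dv V(Z) - V(Z) \cdot Y\right)\right] = -\Exp[V(Z) \cdot \nabla G(Z)].
\end{equation}
The divergence may be computed in $(\R^d)^n$, because $V$ takes its values in $M_n$.

\subsection{Total variation}
Since $\eta_n \geq 1/n$, we may assume that $k \leq n/2$. In~\eqref{eq:ipp}, take $G=1$, let $V_1, \ldots, V_k$ be test functions of $(z_1, \ldots, z_k)$, and let $V_j := -(V_1 + \cdots + V_k)/(n-k)$ for $j>k$. As $\sum_j Y_j = 0$, the density $p^{k,n}$ of $P^{k,n}_{\infty}$ satisfies
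\begin{equation*}
  \nabla_i\log p^{k,n}(Z_1, \ldots, Z_k) = -\Exp\left[Y_i + \frac{Y_1 + \cdots + Y_k}{n-k} \,\Big|\, Z_1, \ldots, Z_k\right].
\end{equation*}
The $Y_j$ are exchangeable and sum to zero, so that $\Exp[|Y_1 + \cdots + Y_k|^2] \leq k$. The Fisher information $I$ of $P^{k,n}_{\infty}$ relative to $P_{\infty}^{\otimes k}$ therefore satisfies
\begin{equation*}
  I \leq 2k\Exp[|Y_1-\bar{Y}_1|^2] + \frac{2k^2}{(n-k)^2} \leq Ck\eta_n.
\end{equation*}
Let $h$ be the relative density. By the Cauchy--Schwarz inequality, the squared total variation distance is at most a constant times the variance of $\sqrt{h}$ under $P_{\infty}^{\otimes k}$. The Poincar\'e inequality for $P_{\infty}$ tensorises, and bounds this variance by $CI$. This proves point~\eqref{it:tv}.

\subsection{Linear statistics}
We follow the method of loop equations~\cite{johansson}. Write $f = f_u$ and $v = v_u$; the constants may now depend on $u$. We apply~\eqref{eq:ipp} with $V_i := v(z_i) - \int v \,\dd\mu_z$. Then
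\begin{equation*}
  \dv V - V \cdot Y = \sum_{i=1}^n\left(\dv v(Z_i) - \nabla u(\bar{Y}_i) \cdot Y_i\right) + O(1).
\end{equation*}
By Taylor's formula,
\begin{equation*}
  \nabla u(\bar{Y}_i) \cdot Y_i = \nabla u(\bar{Y}_i) \cdot \bar{Y}_i + u(Y_i) - u(\bar{Y}_i) + O(|Y_i-\bar{Y}_i|^2).
\end{equation*}
The sum $\sum_i u(Y_i) = n\int u \,\dd\nu_n$ is deterministic. On $\B$, $u$ is a difference of convex Lipschitz functions, so that this sum differs by at most $Cn\eps_n$ from $n\int u \,\dd\nu = n\int f \dd P_{\infty}$. Set $F_n := \sqrt{n}\int f \dd(\mu_Z - P_{\infty})$. By Lemma~\ref{lem:ranks},
\begin{equation}\label{eq:stein}
  \left|\Exp[GF_n] + n^{-1/2}\Exp[V \cdot \nabla G]\right| \leq C\|G\|_{\infty}\sqrt{n}\,\eta_n.
\end{equation}
The choice $G=1$ gives point~\eqref{it:weak}.

Under the assumptions of point~\eqref{it:clt}, take $G = \exp(\mathrm{i}sF_n)$. Then $n^{-1/2}V \cdot \nabla G = -\mathrm{i}sG\,\Sigma(\mu_Z)$, where
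\begin{equation*}
  \Sigma(\mu) := -\int \nabla f \cdot v \,\dd\mu + \int \nabla f \dd\mu \cdot \int v \,\dd\mu.
\end{equation*}
By Theorem~\ref{theo:main}, the bounded variables $\Sigma(\mu_Z)$ converge in probability to $\Sigma(P_{\infty})$. By~\eqref{eq:stein}, the characteristic function $\chi_n$ of $F_n$ satisfies $\chi_n'(s) = -s\Sigma(P_{\infty})\chi_n(s) + o(1)$, locally uniformly in $s$. Hence $\chi_n(s) \to \exp(-s^2\Sigma(P_{\infty})/2)$.

It remains to compute the variance. Since $D^2\varphi \, v = \nabla(u \circ \nabla\varphi)$, integrations by parts give
\begin{equation*}
  \int \nabla f \dd P_{\infty} = \int f\nabla\varphi \,\dd P_{\infty} = -\int D^2\varphi \, v \,\dd P_{\infty} + \int \nabla(u \circ \nabla\varphi)\dd P_{\infty} = 0.
\end{equation*}
Therefore $\Sigma(P_{\infty}) = -\int \nabla f \cdot v \,\dd P_{\infty} = \int f\,\mathcal{L}u \,\dd P_{\infty}$, and Theorem~\ref{theo:clt} is proved.

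\appendix

\section{Proof of Corollary~\ref{cor:main} and choice of the drifts}\label{s:app}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
  By Theorem~\ref{theo:main} and~\cite[Proposition~2.2]{sznitman}, $P^{k,n}_{\infty}$ converges weakly to $P_{\infty}^{\otimes k}$. For $n>k$, these measures have log-concave densities. We apply~\cite[Theorem~2.1]{shd}: if log-concave densities $q_n$ converge weakly to a log-concave density $q$, and if $\Lambda$ is a sublinear function such that $q\exp(\Lambda)$ vanishes at infinity, then $\int \exp(\Lambda)|q_n-q| \to 0$.

  The convex function $\varphi^*$ is finite $\nu$-almost everywhere, hence locally bounded on $\mathcal{V}$. For $s_1, \ldots, s_k \in \mathcal{V}$, there are thus $a,b>0$ such that $\varphi(x) \geq s_i \cdot x + 2a|x| - b$ for all $i$ and $x$. So we may take $\Lambda(x) = \sum_i (s_i \cdot x_i + a|x_i|)$, which gives the convergence of the Laplace transforms. Since $0 \in \mathcal{V}$, it also gives convergence in total variation with an exponential weight, and hence in every Wasserstein distance.
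\end{proof}

As in~\cite{reygner}, a good choice of drifts consists of averages of $\nu$ over pieces of mass $1/n$.

\begin{lem}\label{lem:quant}
  Let $\nu$ be a centred probability measure on $\B$ with a bounded density. For all $n \geq 2$, there exist $y_1, \ldots, y_n \in \B$ with sum zero such that $\rho(\nu_n,\nu) \leq C_{\nu}n^{-\alpha}\log n$.
\end{lem}
\begin{proof}
  Let $J$ be the least integer with $2^{Jd} \geq n$, and consider the dyadic subcubes of $[-1,1]^d$ of generations $j = J, J-1, \ldots, 0$, in this order. From the part of $\nu$ that remains in each cube, remove as many submeasures of mass $1/n$ as possible. A cube of generation $J$ gives at most $C_{\nu}$ pieces, and any other cube at most $2^d$. In the end nothing remains, and we have $n$ pieces. Let $y_1, \ldots, y_n$ be their barycentres; they lie in $\B$ and sum to zero.

  Let $h$ be convex and $1$-Lipschitz, and consider a piece removed from a cube $Q$ of generation $j$ and diameter $r$. For almost every $z \in Q$, \eqref{C1} shows that on $Q$, $h$ exceeds its tangent at $z$ by an amount in $[0,\omega_h(z,r)]$. So the mean of $h$ on the piece differs from its value at the barycentre by at most $\av{\omega_h(\cdot,r)}{Q}$. By~\eqref{C2} on $[-1,1]^d$, these averages have sum at most $C2^{j(d-2)}$ over the cubes of generation $j$. Hence $\rho(\nu_n,\nu) \leq C_{\nu}n^{-1}\sum_{j=0}^J 2^{j(d-2)}$, which gives the claim.
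\end{proof}

\end{document}
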